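\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\WF}{\operatorname{WF}}
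\newcommand{\cWF}{\overline{\WF}}
\newcommand{\inn}[2]{\langle#1,#2\rangle}

\begin{document}

\title{The stable range for wave-front sets of $p$-adic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai computes the wave-front set of an element in a $p$-adic reductive Lie algebra, for large $p$, by searching for paths in a graph of Moy--Prasad cosets. We describe the outcome of this search in closed form at all depths that are smaller than the depth of the element by more than $C\sqrt{\rank}$, where $C$ is an absolute constant. Hence wave-front sets satisfy an inductive formula along twisted Levi subgroups as soon as consecutive depths are that far apart. The order $\sqrt{\rank}$ is optimal. We also disprove Tsai's conjecture on unramified elements, by a regular elliptic element for $U_{12}$ and for every large $p$.
\end{abstract}

\maketitle
\tableofcontents

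\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$, with Lie algebra $\fg$ and absolute root system $\Phi$. As in \cite[App.~A]{Ts23}, the residue characteristic $p$ is assumed to satisfy $p>6\rank G-1$ (absolute rank), and $p\ge271$ if $G$ has an exceptional factor. For $\gamma\in\fg(F)$, the orbital integral $I_\gamma$ has a Shalika germ expansion $\sum_\cO c_\cO(\gamma)I_\cO$ over the nilpotent $G(F)$-orbits, which we order by $p$-adic closure. The {\bf wave-front set} $\WF(\gamma)$ consists of the maximal $\cO$ with $c_\cO(\gamma)\ne0$. We write $\cWF(\gamma)$ for the set of orbits that are $\le$ some member of $\WF(\gamma)$. The wave-front sets of regular supercuspidal representations are of this form \cite[Rmk.~7.1]{Ts23}.

A {\bf coset of depth $s$} is a set $K=X+\fg(F)_{x>s}$, with $x$ in the building and $X\in\fg(F)_{x\ge s}$. It is {\bf nilpotent} if it contains a nilpotent element. By DeBacker \cite{De02b} there is then a smallest nilpotent orbit $\cO(K)$ that intersects $K$, the {\bf type} of $K$. We say that $\gamma$ {\bf meets} $K$ if $K$ contains a conjugate of $\gamma$, and denote by $c_{G,s}(\gamma)$ the set of cosets of depth $s$ that $\gamma$ meets.

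Write $\gamma=\gamma_r+\gamma_{>r}$, where $\gamma_r$ is good of depth $r$, $H=Z_G(\gamma_r)$, and $\gamma_{>r}\in\fh(F)$ has depth $>r$. Building on Waldspurger \cite{Wa06}, Tsai \cite{Ts23} showed that $\WF(\gamma)$ is determined by $\gamma_r$ and $c_{H,r}(\gamma_{>r})$. His main theorem \cite[Thm.~4.7]{Ts23} describes the sets $c_{H,r}(\gamma_{>r})$ by the existence of paths in a directed graph. One would like to dispense with the graph and to use only $\WF^H(\gamma_{>r})$. An example in a ramified $U_7$ with residue field $\mathbb F_{23}$ shows that this is not always possible \cite[Ex.~6.6]{Ts23}. For elements with unramified semisimple part, \cite[Conj.~6.4]{Ts23} predicts that the upper bound obtained in this way is nevertheless exact. Related results are those of Ciubotaru and Okada \cite{CO23} on unramified toral supercuspidal representations, and of Nevins \cite{Nev23} on asymptotic cones. For the regular orbits, Ohara and Tsai \cite{OT26} have recently proved that genericity is preserved by reduction to depth zero.

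We determine, up to an absolute constant, how far from $\dep(\gamma)$ the graph is needed. Let $N$ be the largest rank of an irreducible component of $\Phi$.

\begin{theorem}\label{thm:main} There is an absolute constant $C$ with the following property. Put $g(G):=\min(|\Phi|,\,C\sqrt N)$. For every $\gamma\in\fg(F)$ and every $s<\dep(\gamma)-g(G)$,
\[
c_{G,s}(\gamma)=\{K\text{ nilpotent of depth }s\;|\;\cO(K)\in\cWF(\gamma)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:ind} For $\gamma=\gamma_r+\gamma_{>r}$ as above we have
\begin{equation}\label{eq:ind}
\cWF{}^G(\gamma)\subset\bigcup_{e}\cWF{}^G(\gamma_r+e),
\end{equation}
where $e$ runs over representatives of the orbits in $\WF^H(\gamma_{>r})$. Equality holds if $\dep(\gamma_{>r})-r>g(H)$.
\end{theorem}

Both theorems concern rational orbits, and neither restricts the ramification of $G$ or $\gamma$. The next result shows that the gap is needed.

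\begin{theorem}\label{thm:ex} Let $(t,n)=(1,12)$, or let $t\ge1$ be any integer and $n=3(t+1)(t+2)$. For every $F$ with $p>6n-1$ there are a unitary group $G$ in $n$ variables and good elements $\gamma_0,\delta$ of depth $0$, lying in the Lie algebra of one unramified elliptic torus, with the following property. For some partition $\mu$, the set $\cWF(\gamma_0+\varpi^{t+2}\delta)$ contains an orbit of Jordan type $\mu$, while $\cWF(\gamma_0+\varpi^t\delta)$ contains no orbit of Jordan type $\ge\mu$. For $n=12$ both elements are regular and $\mu=[7,4,1]$.
\end{theorem}

Here $\varpi$ is a uniformizer. It follows that \cite[Conj.~6.4]{Ts23} is false, and that $C\sqrt N$ cannot be replaced by $o(\sqrt N)$ in Theorem \ref{thm:main} or \ref{thm:ind}; see Corollary \ref{cor:false}. We do not determine the best constant $C$, nor whether a smaller order suffices for regular semisimple elements.

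In \S\ref{sec:cosets} we prove Theorem \ref{thm:main} with the gap $|\Phi|$, which takes care of the exceptional groups. In \S\ref{sec:Levi} we deduce Theorem \ref{thm:ind} from Theorem \ref{thm:main}. The core of the paper is \S\ref{sec:classical}, where we show that a closure relation in a classical group can be realized in $O(\sqrt N)$ steps, each of which costs a bounded amount of depth. In \S\ref{sec:isog} we pass to arbitrary $G$, and \S\ref{sec:ex} contains the examples. Appendix \ref{app} supplies an auxiliary fact on orbit closures.

\section{Nilpotent cosets}\label{sec:cosets}

Let $v$ be the valuation with $v(\varpi)=1$, and let $k$ be the residue field, of order $q$. We shorten $\fg(F)_{x\ge s}$ to $\fg_{x\ge s}$, and let $\dep_x(Z)$ be the largest $s$ with $Z\in\fg_{x\ge s}$. A coset $K$ always comes with its point $x$ and its depth $\dep(K)$. We write $K'\sqsubset K$ if $K'\subset\Ad(G(F))K$. An $\mathfrak{sl}_2$-triple $(e,h,f)$ is {\bf adapted} to $(x,s)$ if $e\in\fg_{x\ge s}$, $h\in\fg_{x\ge0}$ and $f\in\fg_{x\ge-s}$. We use the following results of Moy--Prasad and DeBacker; see \cite[Thm.~2.1.5]{De02a}, \cite[\S4.3, \S5.1, \S5.2]{De02b} and \cite[Lemma~4.5, \S5.1]{Ts23}.

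\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\dep(K)<\dep(\gamma)$, the germ expansion of $I_\gamma$ holds for the characteristic function of $K$. If moreover $\gamma$ meets $K$, then $K$ is nilpotent.
\item\label{D2} For every triple and every $s$ there is $x$ such that the triple is adapted to $(x,s)$. The coset $K=e+\fg_{x>s}$ then has type $\Ad(G(F))e$, and every nilpotent coset is of this form. A nilpotent orbit $\cO$ intersects $K$ iff $\cO\ge\cO(K)$.
\item\label{D3} In this situation let $\lambda$ be the cocharacter of the triple. The point $x$ lies in the building of $Z_G(\lambda)$, and the triple is adapted to $(x_u,s+u)$ for all $u\in\R$, where $x_u=x+\frac u2\lambda$. Every element of $K_u:=e+\fg_{x_u>s+u}$ is conjugate to an element of $K_u\cap(e+\fg^f)$, where $\fg^f$ is the centralizer of $f$.
\end{enumerate}

We say that $K_u$ is obtained by {\bf sliding} $K$, a construction that goes back to \cite[\S7]{Wa06}. If $Z_j$ denotes the component of $Z$ of $\lambda$-weight $j$, then
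\begin{equation}\label{eq:slide}
e+Z\in K_u\iff\dep_x(Z_j)>s+(1-\tfrac j2)u\ \text{ for all }j.
\end{equation}

\begin{lemma}\label{lem:slide} With this notation:
\begin{enumerate}
\item $K_u\sqsubset K$ for $u\ge0$, and $\varpi^2K\sqsubset K$.
\item For small $\epsilon>0$, the set $K_{-\epsilon}$ is the union of the cosets $e+Z+\fg_{x>s}$, where $Z\in\fg_{x\ge s}$ has only weights $<2$.
\end{enumerate}
\end{lemma}

\begin{proof} The weights of $\fg^f$ are $\le0$, so \ref{D3} and \eqref{eq:slide} give $K_u\sqsubset K$. Formula \eqref{eq:slide} also gives $\varpi^2K=\Ad(\lambda(\varpi))K_2$, as well as (2).
\end{proof}

The next lemma is the argument of \cite[Prop.~2.3]{Ts23}.

\begin{lemma}\label{lem:wf} Let $\dep(K)<\dep(\gamma)$. If $\gamma$ meets $K$, then $\cO(K)\in\cWF(\gamma)$. If $K$ is nilpotent and $\cO(K)\in\WF(\gamma)$, then $c_{\cO(K)}(\gamma)>0$ and $\gamma$ meets $K$.
\end{lemma}

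\begin{proof} We have $I_\gamma(K)=\sum_{\cO\ge\cO(K)}c_\cO(\gamma)I_\cO(K)$, and all the $I_\cO(K)$ in this sum are positive. The left side is $\ge0$, and is positive iff $\gamma$ meets $K$.
\end{proof}

\begin{definition} A number $t\ge0$ is a {\bf stable gap} for $G$ if every $\gamma\in\fg(F)$ meets every nilpotent coset $K$ with $\cO(K)\in\cWF(\gamma)$ and $\dep(K)<\dep(\gamma)-t$.
\end{definition}

By Lemma \ref{lem:wf}, Theorem \ref{thm:main} says that $|\Phi|$ and $C\sqrt N$ are stable gaps. For the first we use the homogeneity $I_\cO(z^2K)=|z|^{\dim\cO}I_\cO(K)$, which is put to a related use in \cite{Ts20}. It also shows that $\WF(z^2\gamma)=\WF(\gamma)$ for $z\in F^\times$.

\begin{proposition}\label{prop:Phi} The number $|\Phi|$ is a stable gap for $G$.
\end{proposition}

\begin{proof} Let $\cO(K)\in\cWF(\gamma)$ and $\dep(K)<\dep(\gamma)-|\Phi|$, and suppose that $\gamma$ does not meet $K$. By Lemma \ref{lem:slide} it does not meet $\varpi^{2i}K$ for $i\ge0$. So \ref{D1} gives
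\[
\sum_{\cO\ge\cO(K)}q^{-i\dim\cO}c_\cO(\gamma)I_\cO(K)=0\qquad(0\le i\le|\Phi|/2).
\]
The dimensions are even integers in $[0,|\Phi|]$. By Vandermonde, the terms with a given value of $\dim\cO$ add up to zero. Take the largest dimension that has a non-zero term; it exists because $\cO(K)\in\cWF(\gamma)$. The orbits contributing in that dimension belong to $\WF(\gamma)$. Their terms are positive by Lemma \ref{lem:wf}, a contradiction.
\end{proof}

\section{Reduction to twisted Levi subgroups}\label{sec:Levi}

\begin{lemma}\label{lem:compare} Let $\gamma,\gamma_1,\dots,\gamma_l$ have depth $\ge r$. If $c_{G,r}(\gamma)\subset\bigcup_ic_{G,r}(\gamma_i)$, then $\cWF(\gamma)\subset\bigcup_i\cWF(\gamma_i)$.
\end{lemma}

\begin{proof} Let $K$ have depth $r$ and type $\cO\in\WF(\gamma)$. By Lemma \ref{lem:wf}, $\gamma$ meets $K_{-\epsilon}$. This set is a union of cosets of depth $r$ by Lemma \ref{lem:slide}. So some $\gamma_i$ meets it too, and $\cO\in\cWF(\gamma_i)$.
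\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}, given Theorem \ref{thm:main}] Let $Y\in\fh(F)$ have depth $>r$. By \cite[Prop.~3.2]{Ts23}, which rests on a lemma of Kim and Murnaghan, $c_{G,r}(\gamma_r+Y)$ consists of the conjugates of the cosets $\gamma_r+K+\fg_{x>r}$, where $K\in c_{H,r}(Y)$ and $x$ is the point of $K$. By Lemma \ref{lem:wf} and \ref{D2} we have $c_{H,r}(\gamma_{>r})\subset\bigcup_ec_{H,r}(e)$. By Theorem \ref{thm:main} this is an equality if $\dep(\gamma_{>r})-r>g(H)$. Hence $c_{G,r}(\gamma)\subset\bigcup_ec_{G,r}(\gamma_r+e)$, with equality in the same range. Now apply Lemma \ref{lem:compare}, in both directions for the equality.
\end{proof}

\section{Classical groups}\label{sec:classical}

Let $V$ be a right vector space of dimension $n\ge2$ over a division algebra $D$, with $p>2n$. In the {\bf linear case}, $D$ is central over $F$ and $\tG=GL(V)$. In the {\bf form case}, $D$ is $F$, a quadratic extension or a quaternion algebra, with its standard involution. Then $V$ carries a non-degenerate hermitian or skew-hermitian form, and $\tG$ is the group of its isometries. Let $G$ be the corresponding simply connected semisimple group. The image of $G(F)$ is normal in $\tG$. Implied constants in this section and the next are absolute.

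\subsection{Norms}

Points $x$ of the building are given by additive norms $\omega$ on $V$, self-dual in the form case. The lattice $\fg_{x\ge s}$ consists of the $Z\in\fg(F)$ with $\omega(Zw)\ge\omega(w)+s$ for all $w$; see \cite{BT,BL02,Le09}, together with unramified descent for quaternionic forms.

A triple gives a decomposition $V=\bigoplus_d\bigoplus_{0\le i<d}e^iW_d$, where $W_d$ is the space of lowest weight vectors of weight $1-d$. In the form case $W_d$ carries the non-degenerate form $\inn{e^{d-1}\cdot}{\cdot}$. Suppose that the triple is adapted to $(\omega,s)$. The operators $h$ and $fe$ do not decrease $\omega$, and their eigenvalues separate the summands modulo $p$. So the decomposition splits $\omega$, and
\begin{equation}\label{eq:norm}
\omega(e^iw)=\omega_d(w)+\big(i-\tfrac{d-1}2\big)s\qquad(w\in W_d,\ 0\le i<d)
\end{equation}
for (self-dual) norms $\omega_d$ on $W_d$. Conversely, every such family $(\omega_d)$ defines a norm $\omega$ such that the triple is adapted to $(\omega,s)$.

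A coset $K$ at $\omega$ induces an endomorphism of the $k$-vector space $\gr V=\bigoplus_{u\in\R/\Z}V_{\omega\ge u}/V_{\omega>u}$. By \eqref{eq:norm}, if $K$ is nilpotent, this endomorphism has the Jordan type of $\cO(K)$ with each part repeated $[D:F]$ times.

Let $\Gamma$ be $\tG$ or, in the form case only, $G(F)$. The $\Gamma$-type of $K$ is the $\Gamma$-orbit containing $\cO(K)$.

\begin{definition} For nilpotent $\Gamma$-orbits we write $\cO\le_t\cO'$ if the following holds. For all cosets $K,K'$ of $\Gamma$-types $\cO,\cO'$ with $\dep(K')\ge\dep(K)+t$, there is $y\in\Gamma$ with $\Ad(y)K'\sqsubset K$.
\end{definition}

This relation implies $\cO\le\cO'$, and $\cO\le_t\cO'\le_{t'}\cO''$ implies $\cO\le_{t+t'}\cO''$.

\begin{lemma}\label{lem:basic} Let $\cO,\cO'$ be nilpotent $\Gamma$-orbits.
\begin{enumerate}
\item $\cO\le_2\cO$.
\item If $K'\sqsubset K$ for one pair of cosets $K,K'$ of $\Gamma$-types $\cO,\cO'$ with $\dep(K')=\dep(K)+t$, then $\cO\le_{t+6}\cO'$.
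\item If $\cO<\cO'$ and no orbit lies strictly between them, then $\cO\le_7\cO'$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) After conjugation, $K$ and $K'$ come from the same triple, with norms $\omega_d$ and $\omega_d'$. Two self-dual norms on $W_d$ are split by a common Witt decomposition and agree on its anisotropic part. The maps $\diag(\varpi^{2i},\varpi^{-2i})$ on its hyperbolic planes centralize the triple and come from $G(F)$. Applying them, we may assume $|\omega_d-\omega'_d|\le1$. In the linear case we do the same with a common splitting basis and diagonal matrices.

Let $K$ have point $x$ and depth $s$. Slide $K'$ back to depth $s$ and call the resulting point $x'$. Then $|\dep_x-\dep_{x'}|\le2$. If $e+Z\in K'$ with $Z\in\fg^f$, then $\dep_{x'}(Z)>s+2$ by \eqref{eq:slide}, so $e+Z\in K$. Now use \ref{D3}.

(2) Given $s$, multiply $K$ and $K'$ by a power of $\varpi^2$ so that $s+2\le\dep(K)<s+4$. This does not change their types. Then apply (1) at both ends.

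(3) Let $K=e+\fg_{x>s}$ have type $\cO$. By \ref{D3} there is $e+Z\in\cO'$ with $0\ne Z\in\fg^f$. Choose $u$ with $\dep_{x_u}(Z)=s+u$, and put $K'=e+Z+\fg_{x_u>s+u}$. Then $K'\subset K_{u-\epsilon}$ by Lemma \ref{lem:slide}, so the type of $K'$ lies between $\cO$ and $\cO'$. On $\gr V$, the coset $K'$ induces a point of the Slodowy slice at the reduction $\bar e$, different from $\bar e$. Such a point has a Jordan type different from that of $\bar e$ (cf.\ \cite[Lemma~B.1]{Ts23}). So $K'$ has type $\cO'$, and (2) applies.
\end{proof}

\subsection{Moves and rounds}

From now on in this section $\Gamma=\tG$. We call a Jordan block of size $d$ {\bf symplectic} if $D=F$ and the form on $W_d$ is alternating. In all other form cases $W_d$ has an orthogonal basis. We use two kinds of {\bf moves}. Each takes place on a non-degenerate summand stable under the triple. It consists of a pair $(\omega,s)$ as in \eqref{eq:norm} and an element $Z$ of depth $s$ and weight $<2$ with $e+Z$ nilpotent. It replaces the orbit of $e$ by the type of the coset of $e+Z$.

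\smallskip
(M1) Take two non-symplectic blocks of sizes $A\ge B$, generated by lowest weight vectors $u$ and $w$. In the form case they are to be non-degenerate and orthogonal to each other. Let $1\le t\le B$ with $t\equiv A-B\pmod2$, and put $l=(A-B+t)/2$. Let $Z_0$ send $e^{l-1}u$ to $w$ and kill the other basis vectors. Put $Z=Z_0-Z_0^*$. The adjoint $Z_0^*$ sends $e^{B-1}w$ to a non-zero multiple of $e^{A-l}u$. Both terms have weight $2-t$, and both have depth $s$ if we take $s=2(\omega_B(w)-\omega_A(u))/t$. In the linear case we take the multiple to be $1$, and $\omega_A(u)=\omega_B(w)=s=0$.

The vectors $u,w$ generate the summand under $e+Z$. The graph of $e+Z$ on the basis is acyclic, with the unique longest path
\[
u,\ \dots,\ e^{l-1}u,\ w,\ \dots,\ e^{B-1}w,\ e^{A-l}u,\ \dots,\ e^{A-1}u.
\]
The same holds on $\gr V$. So the move changes $[A,B]$ into $[A+t,B-t]$.

\smallskip
(M2) Take a hyperbolic plane in $W_d$, or the sum of two if $W_d$ is a quadratic space, or any plane in the linear case. The Lie algebra of this subspace contains an element $Z$ with $\ker Z=\operatorname{im}Z$, which in a hyperbolic basis has one non-zero entry (two opposite entries in the quadratic case). Let $s$ be the valuation of that entry and let $\omega_d$ vanish on the basis. Extend $Z$ so that it commutes with the triple. By Clebsch--Gordan, the move changes $[d,d]$ into $[d+1,d-1]$, once or twice.

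\smallskip
A {\bf round} is a set of simultaneous moves on the summands of an orthogonal (in the linear case, direct) decomposition of $V$. Some summands may be left alone.

\begin{lemma}\label{lem:round} If a round leads from $\cO$ to $\cO'$, then $\cO\le_8\cO'$.
\end{lemma}

\begin{proof} On the $i$-th summand, multiply $e$ and $Z$ by a power of $\varpi^2$ so that the depth $s_i$ of the move lies in $(0,2]$. For $u\in[0,2]$ we equip this summand with a norm and a triple adapted at depth $u$. If $u<s_i$ we slide the coset of $e$, and if $u\ge s_i$ we slide the coset of $e+Z$. On a summand without a move we slide a coset of $e$ throughout. The direct sum of these norms and triples defines a coset $K(u)$ of depth $u$. Lemma \ref{lem:slide}(1), between the values $s_i$, and Lemma \ref{lem:slide}(2), at these values, give $K(2)\sqsubset K(0)$. Apply Lemma \ref{lem:basic}(2).
\end{proof}

\subsection{Short chains}

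For an orbit of Jordan type $\mu$ put $\rho_j=\rank e^j=\sum_i\max(\mu_i-j,0)$ for $j\ge0$. This is a convex function of $j$, whose second difference at $j\ge1$ is the number of blocks of size $j$. We raise it one supporting line at a time, as in the balayage of Chacon and Walsh \cite{CW76}.

\begin{lemma}\label{lem:line} Let $\ell:\Z\to\Z$ be a decreasing affine function with $\ell(0)\le n$, and let $c\ge1$ be an integer. From any orbit, $O(\log n)$ rounds lead to an orbit such that
\begin{enumerate}
\item $\ell(j)-\rho_j\le c+7$ for all $j\ge0$, and
\item $\ell(j)-\rho_j\ge c-1$ for all $j$ at which $\rho_j$ has changed.
\end{enumerate}
If initially $\{j\;|\;\ell(j)-\rho_j>c\}$ is $\{a+1,\dots,b-1\}$, then all blocks that are moved or created have sizes in $[a,b]$.
\end{lemma}

\begin{proof} Put $\varphi_j=\ell(j)-\rho_j$, a concave function. If $\varphi\le c$ we do nothing. Otherwise let $a,b$ be as in the statement.

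We first describe a {\it sweep} of $[a,b]$. Call a block with size in $(a,b)$ {\it marginal} if its size is $a+1$ or $b-1$, and {\it central} otherwise. One round of the sweep consists of the following moves.
\begin{itemize}
\item Apply (M2) to the marginal blocks, leaving at most seven of each size. This is possible since anisotropic spaces have dimension $\le4$.
\item Apply (M2) to all central symplectic blocks.
\item Pair off the other central blocks, leaving at most one. Apply (M1) to each pair, with the largest admissible $t\le\min(b-A,B-a)$.
\end{itemize}
In the last case one block of each pair ceases to be central, and neither becomes symplectic. Give weight $3$ to marginal blocks, $5$ to central symplectic blocks, $4$ to the other central blocks, and $0$ to the rest. Every move lowers the total weight. A round with $i\ge1$ moves starts from total weight at most $5(4i+15)\le95i$. So after $O(\log n)$ rounds no move is left. The sweep does not change $\varphi$ outside $(a,b)$.

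We interrupt the sweep so as to keep $\varphi\le c$ outside $(a,b)$ and $\varphi\ge c-1$ inside. Call the end $a$ {\it safe} if $\varphi_a\ge c-1$. Go through the moves of each round one at a time. As soon as $a$ is unsafe, $a+1<b$ and $\varphi_{a+1}\le c$, discard the rest of the round and replace $a$ by $a+1$, which is safe. Do likewise for $b$, and start a new sweep. There are at most two such replacements. Before each move, each end is either safe or has $\varphi>c$ at its inner neighbor. A move lowers $\varphi_{a+1}$ by the number of blocks of size $a$ it creates, which is at most $2$, and similarly for $\varphi_{b-1}$. By concavity we still have $\varphi\ge c-1$ on $(a,b)$. This proves (2).

When the last sweep ends there is at most one central block. The slopes of $\varphi$ on $[a+1,b-1]$ are then integers that differ by at most $1$, so $\varphi$ is monotone there. If the maximum of $\varphi$ exceeds $c$, it is thus attained at $a+1$ or $b-1$, say at $a+1$. There are at most seven blocks of that size, so $\varphi_{a+1}\le\varphi_a+7\le c+7$.
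\end{proof}

\begin{proposition}\label{prop:chain} There is $\tau=O(\sqrt n)$, $\tau\ge2$, with the following property. For all $\tG$-orbits $\cO<\cO^*$ there is an orbit $\cO'\ne\cO^*$ with $\cO\le_\tau\cO'\le_\tau\cO^*$, such that the partial sums of the Jordan types of $\cO'$ and $\cO^*$ differ by at most $19$.
\end{proposition}

\begin{proof} Let $\nu$ and $\rho^*$ be the Jordan type and the rank function of $\cO^*$. Let $d_1<\dots<d_m$ be the distinct parts of $\nu$, so that $m\le\sqrt{2n}$, and put $d_0=0$. For $0\le i<m$ put $\ell_i(j)=\sum_{\nu_l>d_i}(\nu_l-j)$. Then $\rho^*=\max(0,\ell_0,\dots,\ell_{m-1})$.

First apply Lemma \ref{lem:line} with $c=5$, successively, to the $\ell_i$ with $i$ divisible by $\lceil\sqrt m\,\rceil$. Now $\ell_i-\rho\le12$ for these $i$. They cut the remaining indices into groups, to which we apply the lemma with $c=12$. For $i'<i<i''$ we have $\ell_{i'}\le\ell_i$ on $[d_i,\infty)$ and $\ell_{i''}\le\ell_i$ on $[0,d_{i+1}]$. Hence different groups use disjoint ranges of block sizes, and we can treat all groups simultaneously. In total, $O(\sqrt m\log n)=O(\sqrt n)$ rounds lead to an orbit $\cO'$ whose rank function satisfies $\rho^*-\rho'\le19$. By Lemma \ref{lem:round} (or Lemma \ref{lem:basic}(1), if there was no round) we get $\cO\le_\tau\cO'$.

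For every $j$, either $\rho'_j$ is the rank for $\cO$, or $\rho'_j\le\rho_j^*-4$. Thus $\cO'\ne\cO^*$, and Corollary \ref{cor:slack} gives $\cO'\le\cO^*$. The formula $\mu_1+\dots+\mu_i=\min_j(\rho_j+ij)$ gives the claim about partial sums.

A Young diagram with $n$ boxes is determined by its first $\lfloor\sqrt n\rfloor$ rows and columns. Therefore the integer
\[
\sum_{1\le j\le\sqrt n}(\rho_j+\mu_1+\dots+\mu_j)
\]
increases strictly along any chain of orbits. From $\cO'$ to $\cO^*$ it increases by at most $38\sqrt n$. Applying Lemma \ref{lem:basic}(3) along a maximal chain gives $\cO'\le_\tau\cO^*$.
\end{proof}

\section{Isogenies}\label{sec:isog}

We keep the notation of \S\ref{sec:classical} and pass from $\tG$ to $G$. If $\cO\le_t\cO^*$ for all $G(F)$-orbits $\cO\le\cO^*$, then $t$ is a stable gap. Indeed, take $\cO^*\in\WF(\gamma)$ above $\cO(K)$. By Lemma \ref{lem:wf}, $\gamma$ meets any coset of type $\cO^*$ and depth $\dep(K)+t$, and so it meets $K$.

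\begin{proposition}\label{prop:form} In the form case, $G$ has a stable gap $O(\sqrt n)$.
\end{proposition}

\begin{proof} Let $\cA$ be the quotient of $\tG$ by the scalars and the image of $G(F)$. It permutes the $G(F)$-orbits and preserves each relation $\le_t$. For a unitary group attached to $E/F$, the determinant identifies $\cA$ with the cyclic group $E^1/(E^1)^n$, where $E^1$ is the group of elements of norm one. In this case an orbit with a block of size $d$ is fixed by the subgroup $\cA^d$ of $d$-th powers. In the other cases the determinant and the spinor norm show that $\cA^2=1$ and $|\cA|\le8$. Put $M=19!$, so that $[\cA:\cA^M]\le M$, and put $\tau'=2\tau+12$.

We claim that for $G(F)$-orbits $\cO<\cO^*$ there is $a\in\cA$ such that $\cO\le_{\tau'}a'\cO^*$ for all $a'\in a\cA^M$. Proposition \ref{prop:chain} and Lemma \ref{lem:basic}(2) give a $G(F)$-orbit $\cO'$ and $a\in\cA$ with $\cO\le_{\tau+6}\cO'\le_{\tau+6}a\cO^*$. The greatest common divisor of all parts of $\cO'$ and $\cO^*$ is at most $19$. So the stabilizers of $\cO'$ and $\cO^*$ generate a group containing $\cA^M$, and the claim follows.

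By Lemma \ref{lem:basic}(3) there are chains $\cO=\cO_0<\dots<\cO_l=\cO^*$ with $\cO_i\le_{\tau'}\cO_{i+1}$ for all $i$. Take a shortest one and suppose $l\ge2M$. For $0\le i<M$ let $a_i$ be given by the claim for $\cO_{2i}<\cO_{2i+2}$. By the pigeonhole principle some product $a_ia_{i+1}\cdots a_j$ lies in $\cA^M$. Changing $a_i$ within its coset, we make this product trivial. Then
\[
\cO_{2i},\ \ a_i\cO_{2i+2},\ \ a_ia_{i+1}\cO_{2i+4},\ \dots,\ \cO_{2j+2}
\]
shortens the chain, a contradiction. Hence $\cO\le_{2M\tau'}\cO^*$. By Lemma \ref{lem:basic}(1) this also holds for $\cO=\cO^*$.
\end{proof}

The proof of Lemma \ref{lem:basic}(1) does not apply to special linear groups, and we argue differently.

\begin{proposition}\label{prop:SL} In the linear case, $2+4\tau$ is a stable gap for $G$.
\end{proposition}

\begin{proof} Let $\cO(K)\le\cO^*\in\WF(\gamma)$, with Jordan types $\mu\le\nu$, and let $s=\dep(K)<\dep(\gamma)-2-4\tau$. By Lemma \ref{lem:wf} we may assume $\mu\ne\nu$. For a coset $K'$ put
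\[
\Delta(K')=\{\Nrd(y)\;|\;y\in\tG,\ \Ad(y)\gamma\in K'\}\subset F^\times.
\]
It suffices to show that $\Delta(K)=F^\times$. If $\Ad(y)K''\sqsubset K'$, then $\Delta(K')\supset\Nrd(y)\Delta(K'')$.

Let $m$ be the greatest common divisor of the parts of $\nu$. Let $K^*$ have type $\cO^*$ and depth $s+2+4\tau$. Elements of $\tG$ whose reduced norm is an $m$-th power preserve $\cO^*$, so $\Delta(K^*)\supset(F^\times)^m$ by Lemma \ref{lem:wf}. If $m=1$, Proposition \ref{prop:chain} finishes the proof.

Let $m\ge2$. As $\mu<\nu$, there is $i$ with $\nu_i>\nu_{i+1}$ and $\mu_1+\dots+\mu_i<\nu_1+\dots+\nu_i$. Move one box of $\nu$ from row $i$ to row $i+1$. This gives a partition $\kappa$ with $\mu\le\kappa<\nu$ and $\kappa_i-\kappa_{i+1}\ge m-2$. Let $K'$ have Jordan type $\kappa$ and depth $s+2+2\tau$. By Proposition \ref{prop:chain}, $\Delta(K')$ contains a coset of $(F^\times)^m$.

Choose a Jordan basis for the triple of $K'$ that splits the norm. For $z\in D^\times$ with $0\le v(\Nrd z)<m$, let $y_z$ be the diagonal matrix with entry $z$ on the blocks after the $i$-th and entry $1$ on the others. It centralizes the triple. It changes the depth only of those components of $\fg^f$ that link the two groups of blocks, and it does so by less than $m$. These components have weights $\le2-m$, so \eqref{eq:slide} and \ref{D3} give $\Ad(y_z)K'\sqsubset K'_{-2}$. Since $\Nrd(y_z)\equiv\Nrd(z)$ modulo $m$-th powers and $\Nrd(D^\times)=F^\times$, we get $\Delta(K'_{-2})=F^\times$. Proposition \ref{prop:chain}, or Lemma \ref{lem:basic}(1) if $\mu=\kappa$, now gives $\Delta(K)=F^\times$.
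\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Let $G$ be arbitrary and let $G_{sc}$ be the simply connected cover of its derived group. By our assumption on $p$, the algebra $\fg$ is the direct sum of its center and $\Lie G_{sc}$, compatibly with the filtrations. The central part of $\gamma$ does not affect which cosets of depth $<\dep(\gamma)$ it meets.

A stable gap for $G_{sc}$ is one for $G$. Indeed, let $\cO(K)\in\cWF(\gamma)$. By Lemma \ref{lem:wf} there is a coset $K^*\ni\gamma$ of depth $<\dep(\gamma)$ with $\cO(K)\le\cO(K^*)$. A nilpotent $G(F)$-orbit is a finite union of $G_{sc}(F)$-orbits. So after conjugating $K^*$ and $\gamma$, the same inequality holds for the $G_{sc}(F)$-types. Now Lemma \ref{lem:wf} and the stable gap for $G_{sc}$ apply.

For a product we may take the largest of the stable gaps of the factors. A restriction of scalars, which is tame here, divides all depths by the ramification index. So we may assume that $G$ is absolutely simple and simply connected. If $G$ is exceptional or of type $D_4$, Proposition \ref{prop:Phi} gives the stable gap $240$. Otherwise $G$ is one of the groups of \S\ref{sec:classical} with $n\le2N+1$, by the classification over local fields, and Proposition \ref{prop:form} or \ref{prop:SL} applies. Thus $C\sqrt N$ is a stable gap for every $G$. So is $|\Phi|$, by Proposition \ref{prop:Phi}.
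\end{proof}

\section{Examples}\label{sec:ex}

Let $E/F$ be the unramified quadratic extension. Multiplying by a unit of trace zero, we identify the Lie algebra of a unitary group for $E/F$ with the space of self-adjoint operators.

\subsection{Hermitian matrix polynomials}

Matrix polynomials are a standard model for slices in type $A$ \cite{MV03}. The minors below play a role similar to the successive descents in \cite{JLZ22}.

Let $M$ be a hermitian $m\times m$ matrix over $E[T]$, where $\bar T=T$, with $\det M\ne0$. Give $V_M=E[T]^m/ME[T]^m$ the hermitian form for which $\inn uw$ is the coefficient of $T^{-1}$ in the expansion of $\bar w^tM^{-1}u$ at infinity. We say that $M$ {\bf presents} $\gamma$ if $(V_M,T)$ is isometric to $(V,\gamma)$. If $u_i\in V$ are the images of the standard basis vectors, then
\begin{equation}\label{eq:resolvent}
(M^{-1})_{ji}\equiv\inn{(T-\gamma)^{-1}u_i}{u_j}\pmod{E[T]}.
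\end{equation}
For $0\le j\le m$ let $P_j\in F[T]$ be the minor of $M$ obtained by deleting the first $j$ rows and columns, with $P_m=1$.

\begin{lemma}\label{lem:present} Let $\mu_1\ge\dots\ge\mu_m\ge0$. The set $\cWF(\gamma)$ contains an orbit of Jordan type $\mu$ iff $\gamma$ is presented by some $M$ with $\deg P_j=\mu_{j+1}+\dots+\mu_m$ for all $j$. In that case we can choose $M$ such that, for some $a_i\in F^\times$,
\begin{equation}\label{eq:shape}
\deg(M_{ii}-a_iT^{\mu_i})<\mu_i,\qquad\deg M_{ij}<\tfrac12(\mu_i+\mu_j)\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof} Suppose that $\cWF(\gamma)$ contains the orbit of $e$, of type $\mu$. We may assume $\mu_m>0$, since zero parts are accounted for by adding diagonal entries $1$. By Proposition \ref{prop:Phi} and \ref{D3} we may assume $\gamma\in e+\fg^f$. Let $u_i$ be the lowest weight vectors of an orthogonal decomposition into blocks. Then $\gamma^lu_i=e^lu_i+(\text{lower weights})$. So the $u_i$ generate $V$ under $\gamma$. Moreover, for the matrix $\Psi$ on the right of \eqref{eq:resolvent}, the matrix $(T^{(\mu_i+\mu_j)/2}\Psi_{ji})$ tends to an invertible diagonal matrix as $T\to\infty$. The relations among the $u_i$ form the module $L=\{w\in E[T]^m\;|\;\Psi w\in E[T]^m\}$. Its colength is $\dim V=-\deg\det\Psi$, so $\Psi L=E[T]^m$. Hence $M=\Psi^{-1}$ is polynomial, presents $\gamma$, and satisfies \eqref{eq:shape}. This gives the degrees of the $P_j$.

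Conversely, suppose the degrees are as stated. Write $M=U\diag(P_{j-1}/P_j)\bar U^t$ with $U$ upper unitriangular over $E(T)$. Multiplying $U$ on the left by a unitriangular polynomial matrix changes neither $V_M$ nor the $P_j$. So we may assume that the entries of $U$ above the diagonal vanish at infinity, and then \eqref{eq:shape} holds. The matrix $(z^{\mu_i+\mu_j}M_{ij}(T/z^2))$ presents $z^2\gamma$, satisfies \eqref{eq:shape}, and tends to $\diag(a_iT^{\mu_i})$ as $z\to0$ in $F$. The limit presents a nilpotent element $e$ of type $\mu$.

For all matrices satisfying \eqref{eq:shape}, the vectors $T^lu_i$ with $l<\mu_i$ form a basis of $V_M$. In this basis the form and the operator depend continuously on $M$. Nearby forms are related by an isometry close to the identity. So $e$ is a limit of conjugates of $z^2\gamma$ as $z\to0$. By Lemma \ref{lem:wf}, its orbit lies in $\cWF(z^2\gamma)=\cWF(\gamma)$.
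\end{proof}

\begin{lemma}\label{lem:parity} Let $M$ present a semisimple $\gamma$, and let $F(\zeta)/F$ be unramified of odd degree.
\begin{enumerate}
\item If $0<j<m$ and $P_j(\zeta)=0$, then $P_{j-1}(\zeta)P_{j+1}(\zeta)$ is zero or has even valuation.
\item Let $\zeta$ be an eigenvalue of multiplicity $j$. The value of $(T-\zeta)^jP_j/P_0$ at $\zeta$ is zero, or its valuation has the same parity as that of the discriminant of the $\zeta$-eigenspace.
\end{enumerate}
\end{lemma}

\begin{proof} (1) The Desnanot--Jacobi identity gives $P_{j-1}P_{j+1}\equiv-Y\bar Y\pmod{P_j}$ for a minor $Y$. (2) The quotient $P_j/P_0$ is the upper left $j\times j$ minor of $M^{-1}$. By \eqref{eq:resolvent}, the value in question is the Gram determinant of the projections of $u_1,\dots,u_j$ to the eigenspace.
\end{proof}

\begin{lemma}\label{lem:tri} Let $1=\Pi_m\mid\dots\mid\Pi_1$ and $q_0,\dots,q_m$ be non-zero elements of $F[T]$, with $q_0$ constant and $q_m=1$. For $0<j<m$, suppose that $q_j$ is separable, splits over an unramified extension, and is prime to $\Pi_1q_{j-1}q_{j+1}$. Suppose also that $(\Pi_j/\Pi_{j+1})q_{j-1}q_{j+1}$ has even valuation at each root of $q_j$. Then there is $M$ with $P_j=\Pi_{j+1}\cdots\Pi_mq_j$ and $V_M\cong\bigoplus_jE[T]/\Pi_j$ as a module.
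\end{lemma}

\begin{proof} The hypothesis makes $-(\Pi_j/\Pi_{j+1})q_{j-1}/q_{j+1}$ a norm from $E[T]/q_j$. So we can write
\[
(\Pi_j/\Pi_{j+1})q_{j-1}=X_jq_j-Y_j\bar Y_jq_{j+1},\qquad X_j\in F[T],\ Y_j\in E[T].
\]
Let $M$ be tridiagonal, with $M_{mm}=q_{m-1}$ and with $M_{jj}=\Pi_{j+1}X_j$, $M_{j,j+1}=\Pi_{j+1}Y_j$ for $j<m$. The three-term recurrence gives the minors. Gaussian elimination from the lower right corner divides only by the $q_j$. So locally at the roots of $P_0$, the matrix $M$ is equivalent to $\diag(\Pi_j)$.
\end{proof}

In both examples below $\gamma^{(t)}=\gamma_0+\varpi^t\delta$. The operators $\gamma_0$ and $\delta$ are supported on the two summands of an orthogonal decomposition of $V$, and have unit eigenvalues there. We call the eigenvalues of $\gamma^{(t)}$ of valuation $0$ {\it outer}, and those of valuation $t$ {\it inner}. We construct $\gamma^{(t+2)}$ by Lemma \ref{lem:tri}, and this defines $V$, $\gamma_0$ and $\delta$. The eigenspaces do not depend on $t$. The listed eigenvalues show that $\gamma_0$ and $\delta$ are good and lie in an unramified elliptic torus.

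\subsection{A regular element for $U_{12}$}

\begin{proof}[Proof of Theorem \ref{thm:ex} for $n=12$] Let $\alpha$ and $\beta$ be units in the unramified extensions of degrees $3$ and $5$ whose residues generate the residue fields. Let $p^{(t)}\in F[T]$ be the monic polynomial of degree $12$ whose roots are the conjugates of
\begin{equation}\label{eq:eigen}
\alpha,\quad1,\quad\varpi^t\beta,\quad\varpi^t\alpha.
\end{equation}
Let $p_1$ be the monic polynomial of degree $5$ whose roots are the conjugates of $1+\varpi$, $\varpi$ and $(1+\varpi)\varpi^3\alpha$, and let $p_2=T-\varpi^2$. At these three roots $p^{(3)}p_2$ has valuations $1,9,27$. Also $v(p_1(\varpi^2))=7$. So Lemma \ref{lem:tri} applies to $(\Pi_j)=(p^{(3)},1,1)$ and $(q_j)=(\varpi,\varpi p_1,p_2,1)$. It gives $\gamma^{(3)}$, and by Lemma \ref{lem:present} the set $\cWF(\gamma^{(3)})$ contains an orbit of type $[7,4,1]$. At the four eigenvalues \eqref{eq:eigen}, $p_1$ has valuations $0,1,10,11$.

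Suppose that $\cWF(\gamma^{(1)})$ contains an orbit of type $\ge[7,4,1]$. Then $\gamma^{(1)}$ is presented by a $3\times3$ matrix as in \eqref{eq:shape}, with $\deg P_1\le5$ and $\deg P_2\le1$. After a small perturbation within \eqref{eq:shape}, $P_1$ is prime to $P_0P_2$; indeed this condition is Zariski open, and it holds for suitable diagonal matrices. Since $\gamma^{(1)}$ is regular, the perturbed operator is conjugate to a nearby element of the same torus. This changes none of the valuations and discriminants used below, and we keep the names \eqref{eq:eigen} for the eigenvalues.

The parity of the valuation of $dp^{(t)}/dT$ at each eigenvalue is the same for $t=1$ and $t=3$. So Lemma \ref{lem:parity}(2), applied to both presentations, gives
\begin{equation}\label{eq:pattern}
v(P_1(\alpha))\equiv v(P_1(1))+1\equiv v(P_1(\varpi\beta))\equiv v(P_1(\varpi\alpha))+1\pmod2.
\end{equation}
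Say that $w$ is {\it near} $\zeta$ if $v(w-\zeta)>v(\zeta)$. Otherwise $v(w-\zeta)=\min(v(w),v(\zeta))$. By \eqref{eq:pattern}, $P_1$ has a root near $\alpha$ or $1$, and a root near $\varpi\beta$ or $\varpi\alpha$. Count conjugates and use $\deg P_1\le5$. We find exactly one root $\xi$ near $\varpi\alpha$, a root $\eta$ near $1$, and no root near $\alpha$ or $\varpi\beta$. The root $\eta$ and the three conjugates of $\xi$ together contribute $3$ to $v(P_1(\varpi\beta))-v(P_1(\alpha))$, which is even. So there is a fifth root $w$, with $v(w)\ge1$. It follows that $\eta,w\in F$ and $\xi\in F(\alpha)$.

Now \eqref{eq:pattern} says that $v(\eta-1)$ and $v(\xi-\varpi\alpha)+3$ are odd. The valuations of $p^{(1)}$ at $\eta,\xi,w$ are $v(\eta-1)$, $v(\xi-\varpi\alpha)+7$ and $8$, that is, odd, odd and even. Lemma \ref{lem:parity}(1) gives
\[
v(P_2(\eta))\equiv v(P_2(\xi))\not\equiv v(P_2(w))\pmod2.
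\]
Recall that $\deg P_2\le1$. If $P_2$ has a root of positive valuation, the first two valuations differ by $1$. If it does not, the last two are equal. Both cases are contradictory.
\end{proof}

\subsection{Large gaps}

\begin{proof}[Proof of Theorem \ref{thm:ex} for $n=3(t+1)(t+2)$] Put $m=t+2$. Choose units $\alpha_1,\dots,\alpha_{m-1}$ in the unramified cubic extension whose residues lie outside $k$ and are pairwise non-conjugate. For $t'\in\{t,t+2\}$, let $R_j$ be the monic polynomial of degree $6$ whose roots are the conjugates of $\alpha_j$ and $\varpi^{t'}\alpha_j$. Put $\Pi_j=R_j\cdots R_{m-1}$ and $\Delta_j=\Pi_{j+1}\cdots\Pi_m$. Then $\deg\Delta_0=3m(m-1)=n$, and the roots of $R_j$ have multiplicity $j$ in $\Delta_0$.

Let $t'=t+2$. Put $q_0=c_0$, $q_m=1$, and $q_j=c_j(T-\varpi^j)$ for $0<j<m$. Take $c_{m-1}=1$, and choose $c_{m-2},\dots,c_0\in F^\times$ in turn so that $R_jq_{j-1}q_{j+1}$ has even valuation at $\varpi^j$ for $0<j<m$. In particular
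\begin{equation}\label{eq:model}
3j+v(c_{j-1}c_{j+1})+(j-1)+j\equiv0\pmod2\qquad(1\le j\le m-2).
\end{equation}
Lemma \ref{lem:tri} gives a semisimple $\gamma^{(t+2)}$. By Lemma \ref{lem:present}, $\cWF(\gamma^{(t+2)})$ contains an orbit of type
\[
\mu=[6(m-1)-1,\ 6(m-2),\ \dots,\ 6,\ 1].
\]

Now let $t'=t$, and suppose that $\cWF(\gamma^{(t)})$ contains an orbit of type $\ge\mu$. Then $\gamma^{(t)}$ is presented by an $m\times m$ matrix with $\deg P_j\le\deg\Delta_j+1$. By the Smith normal form, $\Delta_j$ divides all minors of size $m-j$. So $P_j=\Delta_jq'_j$, with $\deg q_j'\le1$ and $q'_0$ constant. Let $w_j\in F$ be the root of $q'_j$, if there is one.

The polynomial $q'_j$ has one valuation $\sigma_j$ at all outer eigenvalues, and valuation $\sigma_j+y_j$ at all inner ones. Here $y_j=\min(\max(v(w_j),0),t)$, and $y_j=0$ if there is no root. At a root $\zeta$ of $R_j$, the valuation of $(T-\zeta)^j\Delta_j/\Delta_0$ is a fixed integer multiple of $t'$. So Lemma \ref{lem:parity}(2), applied to both presentations, gives
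\begin{equation}\label{eq:y}
\sigma_j-\sigma_0\equiv v(c_j/c_0),\qquad y_j\equiv j\pmod2\qquad(0\le j\le m-1).
\end{equation}

We claim that $y_0<y_1<\dots<y_{m-1}$. We have $y_0=0$, and $y_1$ is odd. Suppose that $y_{j-1}<y_j$ with $1\le j\le m-2$. Then $w_j$ exists and $v(R_j(w_j))=3y_j$. Since $y_{j\pm1}\ne y_j$, we have $v(q'_{j\pm1}(w_j))=\sigma_{j\pm1}+\min(y_j,y_{j\pm1})$. Also $P_{j-1}P_{j+1}=\Delta_j^2R_jq'_{j-1}q'_{j+1}$, so Lemma \ref{lem:parity}(1) gives
\[
3y_j+\sigma_{j-1}+\sigma_{j+1}+y_{j-1}+\min(y_j,y_{j+1})\equiv0\pmod2.
\]
Comparing with \eqref{eq:model} and \eqref{eq:y}, we get $\min(y_j,y_{j+1})\equiv j$. Hence $y_j<y_{j+1}$, which proves the claim. But then $t\ge y_{m-1}\ge m-1=t+1$, a contradiction.
\end{proof}

\subsection{Consequences}

The conjecture \cite[Conj.~6.4]{Ts23} is stated for the semi-unramified wave-front set $\WF^{semi}$. This is a coarsening of $\WF$ that still determines the maximal geometric orbits. For a sum $\gamma_r+\gamma_{>r}$ of two commuting good elements of integral depths, it reads as follows. Replace $c_{H,r}(\gamma_{>r})$ by the set of all nilpotent cosets whose semi-unramified type is bounded by $\WF^{semi,H}(\gamma_{>r})$, and run the last step of the algorithm. The resulting upper bound should equal $\WF^{semi}(\gamma)$.

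\begin{corollary}\label{cor:false} This conjecture fails for each element $\gamma^{(t)}$ of Theorem \ref{thm:ex}. The inclusion \eqref{eq:ind} is strict for $\gamma^{(t)}$, and every stable gap for $H=Z_G(\gamma_0)$ is at least $t>\sqrt{n/3}-2$.
\end{corollary}

\begin{proof} We have $\WF^H(\varpi^t\delta)=\WF^H(\varpi^{t+2}\delta)$. So the conjectural bound is the same for $\gamma^{(t)}$ and $\gamma^{(t+2)}$, and so is the right side of \eqref{eq:ind}. Both are upper bounds for $\gamma^{(t+2)}$, so both contain an orbit of Jordan type $\ge\mu$. No such orbit occurs for $\gamma^{(t)}$. By the proof of Theorem \ref{thm:ind}, a stable gap $<t$ for $H$ would give equality in \eqref{eq:ind}.
\end{proof}

\begin{remark} If $F$ has characteristic $0$, we may multiply the two elements for $U_{12}$ by a large power of $\varpi^{-2}$. By \cite[Rmk.~7.1]{Ts23}, their wave-front sets are then those of regular supercuspidal representations.
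\end{remark}

\appendix
\section{Closures of nilpotent orbits}\label{app}

We need the analogue over $F$ of Djokovi\'c's criterion for real classical groups \cite{Dj82}. We claim no novelty for it, and include a proof, based on the column removal of Kraft and Procesi \cite{KP82}, to keep the paper self-contained.

We are in the form case of \S\ref{sec:classical}, but forms may now be degenerate. Write $Q\prec Q'$ if $Q$ is the pull-back of $Q'$ by a linear map. Equivalently, the non-degenerate part of $Q$ embeds in that of $Q'$. This condition is closed in $Q$, since the isometry class of a non-degenerate form is locally constant.

\begin{lemma}\label{lem:flags} Let $S_0\supset\dots\supset S_l$ be non-degenerate spaces. Let $U_l\to\dots\to U_0$ be linear maps with $\dim U_i=\dim S_i$. Let $Q_0$ be a form on $U_0$ whose pull-backs $Q_i$ to $U_i$ satisfy $Q_i\prec S_i$ for $0\le i\le l$. Then an arbitrarily small change of the maps and of $Q_0$ achieves $Q_i\cong S_i$ for all $i$.
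\end{lemma}

\begin{proof} Write $Q_0$ as the pull-back by $\phi:U_0\to S_0$.

{\it Step 1. A subspace $Y\subset U_0$ with $\dim Y\le\dim S_1$ and $Y\prec S_1$ lies in a subspace $Y_1\prec S_1$ of dimension $\dim S_1$.} Let $\psi:Y\to S_1$ preserve the forms. The image of $(\phi,\psi)$ in $S_0\oplus(-S_1)$ is totally isotropic. By Witt's theorem it lies in a translate of the diagonal copy of $S_1$ under the isometry group. Among these translates, the graphs of isometric embeddings $S_1\to S_0$ are Zariski open and occur in every component, so they are dense. Hence $\phi|_Y$ is a limit of maps into subspaces $S'\cong S_1$ of $S_0$. We may take these maps injective and extend them to isomorphisms $\phi':U_0\to S_0$ tending to $\phi$. Let $Y_1$ be a limit point of the $\phi'^{-1}(S')$ in the Grassmannian.

{\it Step 2. The chain is a limit of chains of injections that satisfy the hypothesis with the same $Q_0$.} Repeating Step 1, we find a flag $U_0\supset Y_1\supset\dots\supset Y_l$ with $\dim Y_i=\dim S_i$ and $Y_i\prec S_i$, where $Y_i$ contains the image of $U_i$. For $i=2,3,\dots$ in turn, choose a subspace $Y_i'$ of $Y'_{i-1}$ (with $Y'_1=U_1$) that has dimension $\dim S_i$, contains the image of $U_i$, and maps into $Y_i$. The map $U_1\to Y_1$ then preserves flags, so it is a limit of flag-preserving isomorphisms. Continuing in this way inside $U_1$, we see that the chain is a limit of chains of injections with images $Y_i$.

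{\it Step 3.} We use induction on $l$. For $l=0$, approximate $\phi$ by isomorphisms. For $l>0$, Step 2 allows us to assume $U_1\subset U_0$. It is enough to perturb the chain $U_l\to\dots\to U_1\to S_0$ with the form on $S_0$ fixed, since the new last map extends to an isomorphism $U_0\to S_0$ close to $\phi$. By Step 2 again we may assume that $U_1\to S_0$ is injective. Apply the induction hypothesis to $U_l\to\dots\to U_1$ and $Q_1$. Pulling back the form of $S_0$ is a submersion at injective maps. So the small change of $Q_1$ comes from a small change of $U_1\to S_0$.
\end{proof}

If $Q_0$ is non-degenerate, it can be kept fixed, by applying an automorphism of $U_0$ close to the identity. For a nilpotent $e$ put $Q_j(e)=\inn{e^j\cdot}{\cdot}$.

\begin{proposition}\label{prop:closure} A nilpotent $e$ lies in the closure of the $\tG$-orbit of a nilpotent $e_0$ iff $Q_j(e)\prec Q_j(e_0)$ for all $j\ge1$.
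\end{proposition}

\begin{proof} The condition is closed, hence necessary. For the converse we use induction on the order of nilpotency of $e_0$, the case $e_0=0$ being trivial. Let $V'=V/\ker e_0$, with the form $\inn\cdot\cdot'$ induced by $Q_1(e_0)$. Choose $\pi:V\to V'$ that induces an isometric embedding of $(V/\ker e,Q_1(e))$. Define $X:V'\to V$ by $\inn{Xu}{w}=\inn{u}{\pi w}'$. Then $e=X\pi$. The operator $e'=\pi X$ is skew-adjoint, and $\inn{Xu}{Xw}=\inn{u}{e'w}'$. The form $Q_{j+1}(e)$ is the pull-back of $Q_j(e')$ by $\pi$. For $j\ge1$ the two have the same non-degenerate part, because $X$ kills $\pi(V)^\perp$. Define $\pi_0,X_0,e_0'$ in the same way from $e_0$ and the projection $V\to V'$.

By induction, $e'$ lies in the closure of the orbit of $e_0'$. Let $V=\bigoplus V(i)$ and $V'=\bigoplus V'(i)$ be weight gradings for $e_0$ and $e_0'$, with filtrations $V_{\ge i}$ and $V'_{\ge i}$. The map $X_0$ sends $V'_{\ge i-1}$ into $V_{\ge i}$, bijectively if $i\ge1$. Let $P'$ be the group of isometries of $V'$ that preserve its filtration. Flag varieties are compact, so after composing $\pi$ with an isometry we may assume
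\begin{equation}\label{eq:P}
e'\in\overline{\Ad(P')e_0'}.
\end{equation}

For $i\ge1$ we construct, by descending induction, totally isotropic subspaces $L_i\supset L_{i+1}$ of $V$ with
\[
\dim L_i=\dim V_{\ge i},\qquad X(V'_{\ge i-1})\subset L_i\subset Y^\perp,\quad\text{where }Y=X(V'_{\ge-i}).
\]
Since $e'$ raises the filtration by $2$, the space $X(V'_{\ge i-1})$ lies in the radical of $Y$. So $L_{i+1}+X(V'_{\ge i-1})$ is a totally isotropic subspace of $Y^\perp$, of dimension at most $\dim V_{\ge i}$. Let $Y^\circ$ be a complement to the radical in $Y$. All maximal totally isotropic subspaces of $Y^\perp$ have as dimension the Witt index of $(Y^\circ)^\perp$. By \eqref{eq:P}, $Y^\circ$ embeds in the corresponding space for $X_0$. By Witt's theorem, this index is therefore at least the one for $X_0$, which is $\ge\dim V_{\ge i}$. So $L_i$ exists.

After conjugating $e$ we may assume $L_i=V_{\ge i}$ for all $i\ge1$. Then $X$ and $\pi$ both raise the filtrations by $1$, so $e$ has only weights $\ge2$. Let $c$ be its component of weight $2$. For $j\ge1$, \eqref{eq:P} gives
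\[
Q_j(c)|_{V(-j)}\prec Q_{j-1}(e')|_{V'_{\ge1-j}}\prec Q_{j-1}(e_0')|_{V'_{\ge1-j}}\prec Q_j(e_0)|_{V(-j)}.
\]
An element of weight $2$ is the same as a chain $\dots\to V(-2)\to V(0)$, a chain $\dots\to V(-3)\to V(-1)$, and a form on $V(-1)$. Up to a sign depending only on $j$, the pulled-back form on $V(-j)$ is $Q_j$. Apply Lemma \ref{lem:flags} to both chains. Together with Witt's theorem, it shows that $c$ is a limit of elements $c_0$ conjugate to $e_0$ under isometries preserving the grading. By $\mathfrak{sl}_2$-theory, adding terms of weight $\ge3$ to $c_0$ does not change its orbit. So $e$ is the limit of the conjugates $c_0+(e-c)$ of $e_0$.
\end{proof}

\begin{corollary}\label{cor:slack} In the linear case or the form case, let $\cO\le\cO'$ and $\cO\le\cO^*$ be $\tG$-orbits, with rank functions $\rho,\rho',\rho^*$. Suppose that for every $j$ either $\rho'_j=\rho_j$ or $\rho'_j\le\rho^*_j-4$. Then $\cO'\le\cO^*$.
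\end{corollary}

\begin{proof} In the linear case the closure order is given by the ranks. In the form case choose $e,e',e^*$ in the three orbits. If $\rho'_j=\rho_j$, then $Q_j(e')\prec Q_j(e)\prec Q_j(e^*)$. Otherwise the non-degenerate part of $Q_j(e^*)\oplus(-Q_j(e'))$ has Witt index at least $\rho_j'$, because anisotropic spaces have dimension $\le4$. By Witt cancellation this again gives $Q_j(e')\prec Q_j(e^*)$. Apply Proposition \ref{prop:closure}.
\end{proof}

\end{document}
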